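# A Fisher–Tippett–Gnedenko theorem for decoupled random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\hat S_1,\hat S_2,\dots$ be independent, with $\hat S_k$ distributed as a sum of $k$ i.i.d. copies of a nondegenerate variable $\xi\ge0$. With no further assumption on $\xi$, we determine all nondegenerate limit laws of $\max_{k\le n}\hat S_k$ under affine normalisation, together with their exact domains of attraction. Whenever a limit exists, the running maximum and the first passage time process converge in the $J_1$-topology.

## 1. Introduction and results

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d., nonnegative and nondegenerate, and let $S_k=\xi_1+\dots+\xi_k$. The *decoupled random walk* is a sequence of independent variables $\hat S_k$, with $\hat S_k$ distributed as $S_k$. For real $r$ and $u$ put
$$M_r=\max_{1\le k\le r}\hat S_k\quad(M_r=0\text{ if }r<1),\qquad \hat\tau(u)=\min\{k:\hat S_k>u\}.$$
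Write $\mu=\mathbb E\xi$, $\sigma^2=\operatorname{Var}\xi$ and
$$T(x)=\mathbb P(\xi>x),\qquad f(x)=\frac{x^3T(x)}{\log x}.$$
The class of functions regularly varying at infinity with index $-\alpha$ is denoted $\mathrm{RV}_{-\alpha}$.

### Previous results

Alsmeyer, Iksanov and Kabluchko [1] introduced the model and proved strong laws for $M_n$ and $\hat\tau$. The best distributional results I know of are due to Iksanov, Kabluchko and Wachtel [5]. They prove functional limit theorems for $M$ and $\hat\tau$ under each of the following sufficient conditions:

- $T\in\mathrm{RV}_{-\alpha}$ with $0<\alpha\le2$, and $x^2T(x)\to\infty$;
- $T\in\mathrm{RV}_{-\alpha}$ with $2<\alpha\le3$, and $f(x)\to\infty$;
- $f(x)$ tends to a finite positive limit;
- either $\mathbb E\xi^3<\infty$, or $T\in\mathrm{RV}_{-3}$ and $f(x)\to0$.

When $T\in\mathrm{RV}_{-2}$ and $\liminf x^2T(x)<\infty$, their theorem concerns $\max_k(\hat S_k-\mu k)$ instead of $M_n$. They prove no converse.

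For exponential $\xi$, the Gumbel limit is Rider's theorem [10] on the spectral radius of the Ginibre ensemble. Mikosch and Yslas [7] give sufficient conditions in the related problem of maxima of i.i.d. copies of $S_n$. The classical three-types theorem does not apply to $M_n$, since maxima of non-identically distributed variables have a much larger class of limits (Mejzler [6]).

### Main results

Define the following distribution functions, each equal to $0$ to the left of the stated range:
$$F_\beta(y)=e^{-y^{-\beta}}\ (y>0),\qquad U_\kappa(y)=\Big(1+\frac1y\Big)^{\kappa}e^{-\kappa/y}\ (y>0),\qquad W_\theta(y)=e^{-\theta/y^2}\ (y\ge1).$$
For $\beta,\kappa,\theta>0$ they are of pairwise different types. Indeed, $W_\theta$ has an atom of mass $e^{-\theta}$, while $-\log U_\kappa(y)$ is asymptotic to $\kappa/y$ at $0$ and to $\kappa/(2y^2)$ at $\infty$. When $\sigma<\infty$, put
$$\ell_n=\log\frac{\sigma^2n}{2\pi\mu^2\log^2n}.$$

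**Theorem 1.** *There exist $a_n>0$ and $b_n$ such that $(M_n-b_n)/a_n$ has a nondegenerate limit law if and only if one of the conditions I–V holds. The normalisations and limits are as follows.*

| | Condition as $x\to\infty$ | $a_n$ | $b_n$ | Limit |
|---|---|---|---|---|
| I | $T\in\mathrm{RV}_{-\alpha}$, $0<\alpha\le2$, $x^2T(x)\to\infty$ | $n^2T(a_n)\to2$ | $0$ | $F_\alpha$ |
| II | $x^2T(x)\to\kappa\mu^2\in(0,\infty)$ | $\mu n$ | $\mu n$ | $U_\kappa$ |
| III | $T\in\mathrm{RV}_{-\alpha}$, $2\le\alpha\le3$, $x^2T(x)\to0$, $f(x)\to\infty$ | $na_nT(a_n)\to\mu(\alpha-1)$ | $\mu n$ | $F_{\alpha-1}$ |
| IV | $f(x)\to4\mu\sigma^2\theta\in(0,\infty)$ | $\sigma\sqrt{n\log n}$ | $\mu n$ | $W_\theta$ |
| V | $f(x)\to0$ | $\sigma\sqrt{n/\log n}$ | $\mu n+\sigma\sqrt{n\ell_n}$ | $e^{-e^{-y}}$ |

Here $a_n\to\infty$ in every row. By convergence of types, the table lists all possible limits up to an affine change of variable.

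For the functional version, in cases I and II put
$$X_n(t)=M_{nt}/a_n,\qquad Y_n(y)=\hat\tau(a_ny)/n\qquad(t,y\ge0).$$
In cases III–V put
$$X_n(t)=\frac{M_{n+ta_n/\mu}-b_n}{a_n},\qquad Y_n(y)=\frac{\hat\tau(b_n+a_ny)-n}{a_n/\mu}\qquad(t,y\in\mathbb R).$$
Define a floor $\phi(t)$, and a function $\mathcal L(t,y)$ for $y>\phi(t)$, by this table.

| | I | II | III | IV | V |
|---|---|---|---|---|---|
| $\phi(t)$ | $0$ | $t$ | $t$ | $t+1$ | $-\infty$ |
| $\mathcal L(t,y)$ | $t^2y^{-\alpha}$ | $\kappa\big(\frac t{y-t}+\log(1-\frac ty)\big)$ | $(y-t)^{1-\alpha}$ | $\theta(y-t)^{-2}$ | $e^{t-y}$ |

Let $\Pi$ be a Poisson process on $\{y>\phi(t)\}$ with intensity $-\partial_t\partial_y\mathcal L$. Set
$$X(t)=\phi(t)\vee\sup\{v:(s,v)\in\Pi,\ s\le t\},\qquad Y(y)=\inf\{t:X(t)>y\}.$$

**Theorem 2.** *Under each of I–V, $X_n\Rightarrow X$ and $Y_n\Rightarrow Y$ in the $J_1$-topology. The space is $D[0,\infty)$ in cases I–II and $D(\mathbb R)$ in cases III–V.*

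### What is new

1. **Necessity.** The "only if" part of Theorem 1 is the main result. Regular variation is deduced, not assumed. It is also not sufficient: if $T(x)=x^{-2}(2+\sin\log\log x)$ for large $x$, no normalisation gives a nondegenerate limit.
2. **The exact Gumbel domain** is $T(x)=o(x^{-3}\log x)$, with no regularity condition. It contains, for example, $\mathbb P(\xi=2^k)=7\cdot8^{-k}$, $k\ge1$, which [5] does not cover.
3. **The missing regimes at index 2.** These are case II, with the law $U_\kappa$, and case III with $\alpha=2$.
4. **The atom in case IV.** With the normalisation of row V, Proposition 5 gives $\mathbb P(M_n\le b_n+a_ny)\to e^{-\theta}e^{-e^{-y}}$. So the atom of $W_\theta$ is a Gumbel law on a scale $\log n$ times finer.

The proof uses Cramér's tilting and the decomposition into a Gaussian part and one big jump (see Nagaev [8]). We show that the decomposition holds, without regular variation, at levels where the tail has a one-sided *peak*. This is a variant of the notion of Pólya peaks [3, §2.5]. If $M_n$ has a limit law, convergence of types forces the tail to be asymptotically a power near each peak. That produces new peaks further out, and eventually every level is a peak.

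Standard facts on regular variation (uniform convergence, Potter's bounds, Karamata's theorem) are in [3]. Constants $C$ may change from line to line.

## 2. Two lemmas

Put $\Lambda(r,u)=\sum_{1\le k\le r}\mathbb P(S_k>u)$.

**Lemma 3.** *As $n\to\infty$, $\sup_u|\mathbb P(M_n\le u)-e^{-\Lambda(n,u)}|\to0$.*

*Proof.* The numbers $p_k=\mathbb P(S_k>u)$ are nondecreasing in $k$. With $\Lambda=\Lambda(n,u)$,
$$0\le e^{-\Lambda}-\prod_{k\le n}(1-p_k)\le\min(e^{-\Lambda},\,p_n\Lambda).$$
If $\Lambda\le R$, then $p_{n-i}\le R/i$ for $1\le i<n$. Hence, for any $b>0$,
$$p_n\le R/i+\mathbb P(S_i>b)+\sup_v\mathbb P(v-b<S_{n-i}\le v).$$
The last term tends to $0$ as $n\to\infty$ by the Kolmogorov–Rogozin inequality, because $\xi$ is nondegenerate. Let $n,b,i,R\to\infty$ in this order. ∎

We shall often use the condition
$$\mathbb E\xi^q<\infty\quad\text{for all }0<q<3.\tag{M}$$
Let $\bar\Phi$ be the standard normal tail, and let $\bar S_k=\sum_{i\le k}\xi_i\mathbf 1\{\xi_i\le\sqrt n\}$.

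**Lemma 4.** *Assume (M) and fix $R>0$. As $n\to\infty$:*

*(a) $\mathbb Ee^{h(\bar S_k-k\mu)}\sim e^{kh^2\sigma^2/2}$, uniformly in $k\le2n$ and $0\le h\le R\sqrt{(\log n)/n}$;*

*(b) $\mathbb P(\bar S_k>k\mu+z\sigma\sqrt k)\sim\bar\Phi(z)$, uniformly in $n/2\le k\le2n$ and $1\le z\le R\sqrt{\log n}$.*

*Proof.* Write $\epsilon_n$ for any quantity that is uniformly $O(n^{-1/2+c})$ for every $c>0$. Let $\bar\xi=\xi\mathbf 1\{\xi\le\sqrt n\}$ and $\chi(h)=\log\mathbb Ee^{h(\bar\xi-\mu)}$. By (M),
$$\chi'(0)=\epsilon_n/\sqrt n,\qquad\chi''(0)=\sigma^2+\epsilon_n,\qquad\mathbb E\bar\xi^3\le n^{o(1)}.$$
For $0\le h=O(\sqrt{(\log n)/n})$, the tilting density $e^{h\bar\xi}/\mathbb Ee^{h\bar\xi}$ is at most $e^{h\sqrt n}=n^{o(1)}$. So the third absolute central moment of the tilted law, and with it $|\chi'''(h)|$, is at most $n^{o(1)}$. Integrating,
$$\chi''(h)=\sigma^2+\epsilon_n,\qquad\chi'(h)=h\sigma^2+\epsilon_n/\sqrt n,\qquad\chi(h)=h^2\sigma^2/2+\epsilon_n/n.$$
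This proves (a).

For (b), take $h=z/(\sigma\sqrt k)$ and $Z=(\bar S_k-k\mu)/(\sigma\sqrt k)-z$. Under the tilted law, $Z$ has mean $\epsilon_n$ and variance $1+\epsilon_n$. By the Berry–Esseen theorem its distribution function is within $\epsilon_n$ of the standard normal one. The function $v\mapsto e^{-zv}\mathbf 1\{v>0\}$ has total variation $2$, so the probability in (b) equals
$$e^{k\chi(h)-z^2}\,\tilde{\mathbb E}[e^{-zZ};Z>0]=e^{-z^2/2+\epsilon_n}\big(e^{z^2/2}\bar\Phi(z)+\epsilon_n\big).$$
Since $e^{z^2/2}\bar\Phi(z)\ge1/(Cz)$ for $z\ge1$, (b) follows. ∎

## 3. The Gaussian regime

**Proposition 5.** *Suppose $f(x)\to4\mu\sigma^2\theta\in[0,\infty)$, and let $a_n,b_n$ be as in row V. For all $t,y\in\mathbb R$,*
$$\Lambda(n+ta_n/\mu,\ b_n+a_ny)\to e^{t-y}+\theta.$$

*Proof.* Condition (M) holds, and $nT(\sqrt n)\le n^{-1/2+o(1)}$. Write $a=a_n$, $r=n+ta/\mu$, $u=b_n+ay$ and $g=\sigma\sqrt{n\log n}=a\log n$. For $k\le r$ put
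$$z_k=u-k\mu=\sigma\sqrt{n\ell_n}+av_k,\qquad v_k=y-t+\mu(r-k)/a.$$
The smallest $z_k$ is asymptotic to $g$. For fixed $\delta\in(0,1]$, Lemma 4(a) with $h=\delta/a$ gives
$$\mathbb P(\bar S_k-k\mu>\delta z_k)\le n^{\delta^2/2+o(1)}e^{-\delta^2z_k/a}.\tag{1}$$
These bounds form a geometric progression, whose sum is $O(a)$ times its largest term.

*Step 1: the truncated walk.* By (1) with $\delta=1$, the indices with $\mu(r-k)>g$ contribute at most $n^{-1+o(1)}$ to $\sum_{k\le r}\mathbb P(\bar S_k>u)$.

For the other indices use Lemma 4(b). Replacing $z_k/(\sigma\sqrt k)$ by
$$\zeta_k=\frac{z_k}{\sigma\sqrt n}=\sqrt{\ell_n}+\frac{v_k}{\sqrt{\log n}}$$
changes its square by $o(1)$. By the definition of $\ell_n$, uniformly in these $k$,
$$\mathbb P(\bar S_k>u)\sim\frac{e^{-\zeta_k^2/2}}{\zeta_k\sqrt{2\pi}}=\frac\mu a\cdot\frac{\sqrt{\log n}}{\zeta_k}\exp\Big(-v_k\sqrt{\frac{\ell_n}{\log n}}-\frac{v_k^2}{2\log n}\Big).$$
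The $v_k$ have spacing $\mu/a\to0$, and these terms are at most $C(\mu/a)e^{-v_k/2}$. Hence
$$\sum_{k\le r}\mathbb P(\bar S_k>u)\to\int_{y-t}^\infty e^{-v}\,\mathrm dv=e^{t-y}.$$

*Step 2: the big jumps.* Let $\Delta_k=\mathbb P(\bar S_k\le u<S_k)$. It remains to show that $\sum_{k\le r}\Delta_k\to\theta$. We have
$$\sum_{k\le r}kz_k^{-3}\log z_k\sim\frac n\mu\int_g^\infty z^{-3}\log z\,\mathrm dz\to\frac1{4\mu\sigma^2}.$$
So the assumption on $f$ gives
$$\sum_{k\le r}kT(cz_k)\to\theta c^{-3}\qquad(c>0).\tag{2}$$

Fix $\delta\in(0,1)$. Considering the disjoint events on which exactly one increment exceeds $\sqrt n$,
$$\Delta_k\ge kT((1+\delta)z_k)\,\mathbb P\Big(\max_{i<k}\xi_i\le\sqrt n,\ |S_{k-1}-k\mu|\le\delta z_k\Big).$$
The last probability tends to $1$ uniformly in $k\le r$, by the union bound and Chebyshev's inequality.

In the other direction,
$$\Delta_k\le k\,\mathbb P(\xi_k>\sqrt n,\ S_k>u)\le kT((1-\delta)z_k)+kT(\sqrt n)\,\mathbb P(S_{k-1}-k\mu>\delta z_k).\tag{3}$$
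We bound the last probability by $\mathbb P(S_k-k\mu>\delta z_k)$. For $r-k>n^{2/3}$ apply Chebyshev's inequality. For the other $k$ apply (1) and $\mathbb P(S_k\ne\bar S_k)\le kT(\sqrt n)$. This gives
$$\sum_{k\le r}\mathbb P(S_k-k\mu>\delta z_k)\le O(n^{1/3})+n^{1/2-\delta^2/2+o(1)}+n^{1/6+o(1)}.$$
So the last terms in (3) have sum $o(1)$. Use (2) and let $\delta\to0$. ∎

## 4. One big jump at a peak of the tail

Fix an exponent $\rho$ in one of two settings:

- **(A)** $2<\rho<3$;
- **(B)** $\rho>3$, and (M) holds.

For $K>1$, let $\mathcal E_K$ be the set of $x\ge3$ such that $T(x)>0$,
$$y^\rho T(y)\le Kx^\rho T(x)\quad\text{for all }0<y\le x,\tag{4}$$
and, in setting (B) only, $f(x)\ge1/K$. Call a sequence $x_j\to\infty$ *admissible* if it eventually lies in a single $\mathcal E_K$.

Given an admissible sequence $x=x_j$ and real numbers $N=N_j\to\infty$, write
$$p=T(x),\qquad m=\mathbb E(\xi\wedge x),\qquad w=\min(N,x/m),\qquad d_j=Nm/x.$$
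In setting (B) also write $\gamma_j=(2\sigma^2Nx^{-2}\log x)^{1/2}$. For $t,y>0$ define
$$L_j(t,y)=\int_0^{tN}(tN-s)\,T(xy+ms)\,\mathrm ds.$$
Put $\nu_j(y)=N^2T(xy)$ and $\tilde\nu_j=\nu_j/d_j$. Changes of variable give
$$L_j(t,y)=\int_0^t(t-s)\,\nu_j(y+d_js)\,\mathrm ds=\int_y^\infty\Big(t-\frac{v-y}{d_j}\Big)^+\tilde\nu_j(v)\,\mathrm dv.\tag{5}$$
We also record two identities, the second in setting (B):
$$\frac{x^2p}{m^2}=\frac{\nu_j(1)}{d_j^2}=\frac{\tilde\nu_j(1)}{d_j},\qquad\gamma_j^2f(x)=2\sigma^2m\,\tilde\nu_j(1).\tag{6}$$

**Proposition 6.** *Suppose $L_j(1,1/2)$ is bounded.*

*(a) Then $Nwp$ is bounded, and in setting (B) so is $\gamma_j$.*

*(b) In setting (A) put $\gamma=0$. In setting (B) suppose $\gamma_j\to\gamma$. Fix $t>0$, and suppose $L_j(t,\cdot)$ converges to a finite nonincreasing function $L(t,\cdot)$ at the continuity points of the latter. Then*
$$\mathbb P(M_{tN}\le tNm+xy)\to\begin{cases}0,&y<\gamma\sqrt t,\\ e^{-L(t,y)},&y>\gamma\sqrt t\text{ a continuity point of }L(t,\cdot).\end{cases}$$

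*Proof. Step 1: basic bounds.* Restricting the integral to $s\le w/2$ gives $L_j(1,1/2)\ge Nwp/4$. Hence $Nwp\le C$, and so
$$N\le C\max\big(p^{-1/2},\,m/(xp)\big).$$
Since $m/x\to0$, we have $w\to\infty$, and therefore $Np\to0$. Let $m_2=\mathbb E(\xi\wedge x)^2$.

In setting (A), integrate the bound $T(y)\le\min(1,Kp(x/y)^\rho)$, valid for $y\le x$. This gives $m\le Cxp^{1/\rho}$ and $m_2\le Cx^2p^{2/\rho}$. Thus
$$N\le Cp^{1/\rho-1},\qquad Nm_2/x^2+N^3p^2\le Cp^{3/\rho-1}.\tag{7}$$

In setting (B), $x^2p\to0$ and $m\le\mu$. So $N\le C/(xp)\le Cx^2/\log x$, which completes (a). Also $Nm_2/x^2+N^3p^2\le C/\log x$.

In both settings, then,
$$Np\to0,\qquad Nm_2/x^2\to0,\qquad N^3p^2\to0.\tag{8}$$

Put $r=tN$ and $u=rm+xy$. For fixed $\varepsilon\in(0,1)$ let
$$\eta_i=\xi_i\mathbf 1\{\xi_i\le\varepsilon x\},\qquad S_k'=\sum_{i\le k}\eta_i,\qquad D=\sup_{0\le s\le r}|S'_{\lfloor s\rfloor}-ms|.$$
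By (4), $T(\varepsilon x)\le Cp$. Also $0\le m-\mathbb E\eta_1\le xT(\varepsilon x)$. Doob's inequality and (8) give
$$\mathbb ED\le2\sqrt{rm_2}+rxT(\varepsilon x)+m=o(x).\tag{9}$$

*Step 2: $y<\gamma\sqrt t$.* If $y<0$, then $\mathbb P(M_r\le u)\le\mathbb P(S'_{\lfloor r\rfloor}\le u)\to0$ by (9).

Now let $0\le y<\gamma\sqrt t$, so that we are in setting (B). With $n=\lfloor r\rfloor$, we have $\log n\sim2\log x$ and $\sigma\sqrt{n\log n}\sim\gamma\sqrt t\,x$. So there is $c\in(0,1)$ such that, eventually, $u\le k\mu+c\sigma\sqrt{k\log n}$ for $n-\sqrt n\le k\le n$. By Lemma 4(b),
$$\Lambda(r,u)\ge(1+o(1))\sqrt n\,\bar\Phi(c\sqrt{\log n})\to\infty.$$
Lemma 3 gives the claim.

*Step 3: walks with no big jump.* From now on $y>\gamma\sqrt t$. We show that, for sufficiently small $\varepsilon<y/4$,
$$\sum_{k\le r}\mathbb P(S_k'>u)\to0.\tag{10}$$
Note that $u-\mathbb ES_k'\ge xy+m(r-k)$.

In setting (A), Bennett's inequality bounds each term by $\big(erm_2/(\varepsilon yx^2)\big)^{y/\varepsilon}$. By (7), relation (10) holds once $(3/\rho-1)y/\varepsilon>1$.

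In setting (B), take $h=2\log x/(xy)$. We use $e^v\le1+v+v^2/2+|v|^{5/2}e^{v^+}$, condition (M), and $h^{1/2}e^{h\varepsilon x}\to0$. These give
$$\mathbb Ee^{h(\eta_1-\mathbb E\eta_1)}\le\exp\big(h^2(\sigma^2+o(1))/2\big).$$
So the sum in (10) is at most
$$\frac{\exp\big(-hxy+rh^2(\sigma^2+o(1))/2\big)}{1-e^{-hm}}=x^{-1+t\gamma^2/y^2+o(1)}\to0.$$

*Step 4: walks with one big jump.* Let $T_\varepsilon(z)=T(z\vee\varepsilon x)$. Splitting according to whether none, one, or at least two increments exceed $\varepsilon x$,
$$\big|\mathbb P(S_k>u)-k\,\mathbb ET_\varepsilon(u-S'_{k-1})\big|\le\mathbb P(S_k'>u)+k^2T(\varepsilon x)^2.$$
Sum over $k\le r$ and use (8) and (10). Replacing the sum by an integral costs $O(Np)$, so
$$\Lambda(r,u)=\mathbb E\int_0^rs\,T_\varepsilon(u-S'_{\lfloor s\rfloor})\,\mathrm ds+o(1).$$

Put $\Psi(z)=\int_0^r(r-s)T_\varepsilon(z+ms)\,\mathrm ds$. The random integral lies between $\Psi(xy+D)$ and $\Psi(xy-D)$. Moreover $\Psi(xy')=L_j(t,y')$ for $y'\ge\varepsilon$. If $y$ is a continuity point, (9) shows that the random integral converges in probability to $L(t,y)$.

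Shifting $s$ by $D/m$ and using $Nwp\le C$,
$$\Psi(xy-D)\le\Psi(xy)+rT(\varepsilon x)\min(r,D/m)\le C(1+D/x).$$
By (9), the random integrals are uniformly integrable. Hence $\Lambda(r,u)\to L(t,y)$, and Lemma 3 finishes the proof. ∎

## 5. Sufficiency in Theorem 1

We prove that in every case, for each $t$ (with $t>0$ in I–II),
$$\mathbb P(X_n(t)\le y)\to\begin{cases}0,&y<\phi(t),\\ e^{-\mathcal L(t,y)},&y>\phi(t).\end{cases}\tag{11}$$
Taking $t=1$ in I–II and $t=0$ in III–V then gives the table in Theorem 1.

Case V follows from Proposition 5 and Lemma 3.

In cases I–IV, $T\in\mathrm{RV}_{-\alpha}$ for some $\alpha\le3$. If $\alpha<3$, use setting (A) with $\rho>\alpha$. If $\alpha=3$, use setting (B) with $\rho=4$. Then $y^\rho T(y)$ is regularly varying with positive index, so $x=a_n$ is admissible. We apply Proposition 6. By monotonicity, shifts of the level by $o(x)$ do not affect (11).

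*Case I.* Take $N=n$. Then $\nu_j(y)\to2y^{-\alpha}$ and $d_j\sim\sqrt2\,m/(x\sqrt p)$. This tends to $0$ if $\mu<\infty$. If $\mu=\infty$, then $\alpha\le1$ and $m$ is regularly varying in $x$ with index $1-\alpha<1-\alpha/2$, so again $d_j\to0$. By (5), $L(t,y)=t^2y^{-\alpha}$. The centring $tNm$ is $o(x)$.

*Case II.* Take $N=n$. Then $d_j\to1$ and $\nu_j(y)\to\kappa y^{-2}$, so
$$L(t,y)=\kappa\int_0^t\frac{t-s}{(y+s)^2}\,\mathrm ds=\kappa\Big(\frac ty-\log\Big(1+\frac ty\Big)\Big).\tag{12}$$
The centring is $(t+o(1))x$, and $\mathcal L(t,y)=L(t,y-t)$.

*Cases III and IV.* Here $nxp\asymp1$, so $x/n\asymp x^2p\to0$. Take $N=n+tx/\mu\sim n$, and apply Proposition 6 with time parameter $1$. Then $d_j\to\infty$. By Karamata's theorem, $N(\mu-m)=N\int_x^\infty T=O(1)$. So the centring is $\mu n+tx+O(1)$.

In case III, $\tilde\nu_j(v)\to(\alpha-1)v^{-\alpha}$ and $\gamma=0$; in setting (B) the latter follows from (6). In case IV, $\tilde\nu_j(v)\to2\theta v^{-3}$ and $\gamma=1$. By (5), Potter's bounds and dominated convergence, $L(1,y)=y^{1-\alpha}$ in III and $L(1,y)=\theta y^{-2}$ in IV. This proves (11). ∎

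## 6. Necessity in Theorem 1

Throughout this section, $(M_n-b_n)/a_n\Rightarrow G$ for some normalising sequences, with $G$ nondegenerate. We write $G\simeq H$ if $G$ and $H$ are of the same type.

We use the convergence of types theorem, and the following consequence of the classical Fisher–Tippett–Gnedenko theorem [4; 9, Chapter 0].

**(FT)** Let $H$ be a distribution function and $c_n>0$. Suppose $H^n(c_ny)$ converges weakly to a nondegenerate distribution function with left endpoint $0$. Then the limit is $\exp(-cy^{-\beta})$ for some $c,\beta>0$.

This holds because only the Fréchet type has a finite left endpoint.

We also need a version of convergence of types in which the second limit is not known to have total mass one.

**Lemma 7.** *Let $G_j\Rightarrow G$ and $A_j>0$. Suppose $G_j(A_jy+B_j)\to H(y)$ at the continuity points of a nondecreasing right-continuous function $H$. Assume that $0<H<1$ on some open interval, and that $H(\infty)-H(-\infty)>\max_bG(\{b\})$. Then $H(\infty)=1$.*

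*Proof.* By tightness, $A_jy+B_j$ is bounded at every continuity point $y$ with $0<H(y)<1$. There are at least two such points, so along a subsequence $A_j\to A\ge0$ and $B_j\to B$. If $A=0$, every increment of $H$ is at most $G(\{B\})$, a contradiction. So $A>0$ and $H(y)=G(Ay+B)$. ∎

### 6.1 The tail near a peak

**Proposition 8.** *Every admissible sequence $x=x_j$ has a subsequence along which, for some $\alpha>0$,*
$$T(xy)/T(x)\to y^{-\alpha}\quad\text{locally uniformly in }y>0,\tag{13}$$
*and one of the following holds:*

- *(i) $G\simeq F_\alpha$ and $x^2p/m^2\to\infty$;*
- *(ii) $\alpha=2$, $G\simeq U_\kappa$ and $x^2p/m^2\to\kappa$;*
- *(iii) $\alpha>1$, $G\simeq F_{\alpha-1}$, $x^2p/m^2\to0$ and $f(x)\to\infty$;*
- *(iv) $\alpha=3$, $G\simeq W_\theta$ and $f(x)\to4\mu\sigma^2\theta\in(0,\infty)$.*

*In setting (B), only (iii) and (iv) occur.*

*Proof. Step 1: extracting a limit.* Choose $N$ so that $L_j(1,1/2)=1$. This is possible because that quantity increases continuously from $0$ to $\infty$ with $N$. Then $1\le N^2T(x/2)\le CN^2p$, so $N\to\infty$.

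Pass to a subsequence along which $d_j\to d\in[0,\infty]$ and, in setting (B), $\gamma_j\to\gamma<\infty$. In setting (B) we have $N/x\ge1/(Cx\sqrt p)\to\infty$, so $d=\infty$.

From the definition of $L_j$ and the monotonicity of $T$,
$$\lambda L_j(t,y)\le L_j(\lambda t,y)\le\lambda^2L_j(t,y)\qquad(\lambda\ge1).\tag{14}$$

Consider the functions $\nu_j$ if $d<\infty$, and $\tilde\nu_j$ if $d=\infty$. They are nonincreasing. They are bounded at each $y>0$ by Proposition 6(a) and (4). By Helly's theorem, we may assume they converge to a finite right-continuous function $\nu$ at its continuity points.

If $d<\infty$, then (5) shows that $L_j(t,\cdot)$ converges, at continuity points, to
$$L(t,y)=\int_0^t(t-s)\,\nu(y+sd)\,\mathrm ds.\tag{15}$$

Let $d=\infty$. By (14) and the Arzelà–Ascoli theorem, we may assume that $L_j(t,1/2)$ converges for every $t>0$. Splitting the second integral in (5) at $y'>y$ gives
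$$L_j(t,y)=t\int_y^{y'}\nu+L_j\Big(t-\frac{y'-y}{d_j},\,y'\Big)+o(1).$$
Take one of $y,y'$ equal to $1/2$ and use (14). It follows that $L_j(t,y)\to L(t,y)=L(t,1/2)+t\int_y^{1/2}\nu$ for all $t,y>0$. Since $L\ge0$, the function $J(y)=\int_y^\infty\nu$ is finite, and
$$L(t,y)=tJ(y)+L(t,\infty).\tag{16}$$

*Step 2: no mass escapes.* Let $H_t$ be the right-continuous function equal to $0$ for $y<\gamma\sqrt t$ and to $e^{-L(t,y)}$ for $y>\gamma\sqrt t$. By Proposition 6, the distribution functions of $(M_{tN}-tNm)/x$ converge to $H_t$ at its continuity points.

For $t\le1$, (14) gives $L(t,y)\ge t^2$ when $y<1/2$, and $L(t,y)\le t$ when $y>1/2$. So for small $t$ we have $0<H_t<1$ on $(\gamma\sqrt t,1/2)$, and $H_t(\infty)\ge e^{-t}$ exceeds the largest atom of $G$. Lemma 7 gives $L(t,\infty)=0$ for small $t$. By (14), this holds for all $t$.

Thus each $H_t$ is a distribution function. By convergence of types,
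$$H_t\simeq G\quad\text{whenever }H_t\text{ is nondegenerate}.\tag{17}$$

We now show that $\nu(y)=cy^{-\alpha}$ with $c,\alpha>0$. This implies (13), since the functions involved are monotone.

*Step 3: the case $\gamma>0$.* Here we are in setting (B), so $d=\infty$. The set of $t>0$ with $J(\gamma\sqrt t)>0$ is a nonempty interval $(0,t_0)$. For such $t$, $H_t$ is nondegenerate and has exactly one atom, of mass $\exp(-tJ(\gamma\sqrt t))$.

By (17), $tJ(\gamma\sqrt t)$ equals a constant $\theta>0$ on $(0,t_0)$. Continuity of $J$ forces $t_0=\infty$. Hence
$$J(y)=\theta\gamma^2y^{-2},\qquad\nu(y)=2\theta\gamma^2y^{-3},\qquad H_1(\gamma y)=W_\theta(y).$$
By (6), $f(x)\to4\mu\sigma^2\theta$. This is (iv).

*Step 4: the case $\gamma=0$.* Now every $H_t$ is nondegenerate with left endpoint $0$. By (17) there are numbers $e_t>0$ with
$$H_t(y)=H_1(e_ty).\tag{18}$$

Suppose $d=\infty$. By (16), $H_t=H_1^t$, so $H_1^n(e_{1/n}y)=H_1(y)$. By (FT), $J(y)=cy^{-\beta}$. So $\nu(y)=c\beta y^{-\beta-1}$ and $G\simeq F_\beta$. By (6), $x^2p/m^2\to0$. Finally $f(x)\to\infty$. In setting (B) this follows from (6), and in setting (A) from the fact that (4) bounds $x^\rho p$ away from $0$. This is (iii).

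Suppose $d<\infty$. By (15), $\nu\not\equiv0$, $\nu(\infty)=0$, and $L(t,y)/t^2\to\nu(y)/2$ as $t\to0$. Taking $t=n^{-1/2}$ in (18),
$$H_1^n(e_{n^{-1/2}}\,y)\to e^{-\nu(y)/2}\qquad(y>0),$$
while the left side vanishes for $y<0$. By (FT), $\nu(y)=cy^{-\alpha}$.

If $d=0$, then (15) and (6) give (i).

If $0<d<\infty$, then (15) gives $L(t,ty)=t^{2-\alpha}L(1,y)$. Assume $\alpha\ne2$, and choose $t$ with $t^{2-\alpha}=1/n$. Then $H_1^n(te_ty)=H_1(y)$, so by (FT) the function $L(1,\cdot)$ is a constant times a power. But (15) shows that $L(1,y)\sim cy^{-\alpha}/2$ as $y\to\infty$, while $L(1,y)<cy^{-\alpha}/2$ for every $y$. This is a contradiction, so $\alpha=2$.

By (12), $H_1(yd)=U_\kappa(y)$ with $\kappa=c/d^2$. By (6), $x^2p/m^2\to\kappa$. This is (ii). ∎

### 6.2 Every large level is a peak

If $f(x)\to0$, condition V holds. So assume $\limsup f(x)>0$. In particular, $T>0$ everywhere.

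Let $\mathcal A$ be the set of values of $\alpha$ that (i)–(iv) allow for the given $G$. It is $\{\beta,\beta+1\}$ if $G\simeq F_\beta$, $\{2\}$ if $G\simeq U_\kappa$, $\{3\}$ if $G\simeq W_\theta$, and empty otherwise. It does not depend on $\rho$.

*An admissible sequence exists.* If (M) fails, choose $\rho\in(2,3)\setminus\mathcal A$ such that $f_*(x)=x^\rho T(x)$ is unbounded. If (M) holds, choose $\rho\in(3,\infty)\setminus\mathcal A$ and put $f_*=f$.

In both cases $f_*$ is locally bounded on $[3,\infty)$, and $\limsup f_*>0$. So there are $c>0$ and $x_j\to\infty$ with
$$f_*(x_j)\ge c\max\Big(1,\ \sup_{[3,x_j]}f_*\Big).$$
The function $x^\rho T(x)/f_*(x)$ is nondecreasing, so $(x_j)$ is admissible.

Fix $K>1$ such that $\mathcal E_K$ is unbounded. If we are in setting (B) and $G\simeq W_\theta$, enlarge $K$ so that $1/K<4\mu\sigma^2\theta$.

**Claim.** *For all sufficiently large $x\in\mathcal E_K$, we have $[2x,4x]\subset\mathcal E_K$.*

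Suppose not. Then there are $x_j\in\mathcal E_K$ with $x_j\to\infty$, and $c_j\to c\in[2,4]$, such that $c_jx_j\notin\mathcal E_K$. Pass to a subsequence as in Proposition 8. Relations (4) and (13) give $y^{\rho-\alpha}\le K$ for $y\le1$, so $\alpha\le\rho$. Since $\rho\notin\mathcal A$, in fact $\alpha<\rho$.

Use (4) for $y\le x_j$, and (13) for $x_j\le y\le c_jx_j$. This gives
$$\limsup_{j\to\infty}\ \sup_{0<y\le c_jx_j}\frac{y^\rho T(y)}{(c_jx_j)^\rho T(c_jx_j)}\le\max(Kc^{\alpha-\rho},1)<K.$$
In setting (B) we also have $f(c_jx_j)\sim c^{3-\alpha}f(x_j)$. This tends to $\infty$ under (iii), and to $4\mu\sigma^2\theta>1/K$ under (iv). So $c_jx_j\in\mathcal E_K$ eventually, a contradiction. The claim is proved.

By induction, for a large $x_0\in\mathcal E_K$,
$$\mathcal E_K\supset\bigcup_{i\ge1}[2^ix_0,4^ix_0]=[2x_0,\infty).$$
Thus Proposition 8 applies to *every* sequence tending to infinity.

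### 6.3 Conclusion

Put $\alpha(x)=\log_2(T(x)/T(2x))$. By (13), every sequence $x_j\to\infty$ has a subsequence along which $\alpha(cx_j)$ converges to a point of $\mathcal A$, uniformly in $c\in[1,2]$. So for all large $x$, the function $\alpha(\cdot)$ stays within $1/3$ of a single point of $\mathcal A$ on $[x,2x]$. Distinct points of $\mathcal A$ are at distance $1$, so this point does not depend on $x$.

Hence the exponent $\alpha$ in (13) is the same for all subsequences, and $T\in\mathrm{RV}_{-\alpha}$. The pair $(G,\alpha)$ determines which of (i)–(iv) holds, and the value of $\kappa$ or $\theta$. The limits stated there therefore hold as $x\to\infty$.

- In (i), $x^2T(x)\to\infty$, which forces $\alpha\le2$. This is I.
- In (ii), $\mu<\infty$, so $x^2T(x)\to\kappa\mu^2$. This is II.
- In (iii), $\mu<\infty$, so $x^2T(x)\to0$. Together with $f(x)\to\infty$, this forces $2\le\alpha\le3$. This is III.
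- Alternative (iv) is IV.

Theorem 1 is proved. ∎

## 7. Proof of Theorem 2

Let $\mathbb T=(0,\infty)$ in cases I–II, and $\mathbb T=\mathbb R$ otherwise.

**Finite-dimensional distributions.** For $y>\phi(t)$, the mean number of points of $\Pi$ in $\{s\le t,\ v>y\}$ is $\mathcal L(t,y)$. So (11) says that $X_n(t)\Rightarrow X(t)$.

Let $t_1<\dots<t_k$. By monotonicity it suffices to consider levels $y_1\le\dots\le y_k$, and we may assume $y_i\ne\phi(t_i)$. If some $y_i<\phi(t_i)$, the joint probability tends to $0$, as required. Otherwise independence gives
$$\mathbb P\big(X_n(t_i)\le y_i\text{ for all }i\big)=\mathbb P(X_n(t_1)\le y_1)\prod_{i=2}^k\frac{\mathbb P(X_n(t_i)\le y_i)}{\mathbb P(X_n(t_{i-1})\le y_i)}.$$
The same identity holds for $X$. So the finite-dimensional distributions of $X_n$ converge.

For $t,y\in\mathbb T$ and large $n$, we have $\{Y_n(y)>t\}=\{X_n(t)\le y\}$. Also
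$$\{Y(y)>t\}\subset\{X(t)\le y\}\subset\{Y(y)\ge t\}.$$
So the finite-dimensional distributions of $Y_n$ converge too.

Both $X$ and $Y$ are monotone and have weakly continuous one-dimensional laws. Hence they have no fixed discontinuities.

**Tightness.** For a nondecreasing function $Z$ on a compact interval, let
$$w''(Z,\delta)=\sup_{s_1<s_2<s_3\le s_1+\delta}\min\big(Z(s_2)-Z(s_1),\ Z(s_3)-Z(s_2)\big).$$
By [2, Theorem 13.3], $J_1$-convergence on a compact subinterval of $\mathbb T$ now follows once we show, for $Z_n=X_n$ and $Z_n=Y_n$ and all small $\varepsilon>0$,
$$\lim_{\delta\to0}\limsup_{n\to\infty}\mathbb P(w''(Z_n,\delta)>\varepsilon)=0.\tag{19}$$

Let $\Pi_n$ consist of the points $(k,\hat S_k)$, rescaled as in the definition of $X_n$. By (11) and Lemma 3, its mean number of points in $\{s\le t,\ v>y\}$ tends to $\mathcal L(t,y)$ whenever $y>\phi(t)$. By independence, the probability that a set contains two points of $\Pi_n$ is at most the square of its mean number of points.

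It therefore suffices to show that, outside an event of small probability, $w''>\varepsilon$ puts two points of $\Pi_n$ into one of $O(1/\delta)$ fixed rectangles, each with limiting mean $O(\delta)$. Take $\delta<\varepsilon/8$.

Fix $[t_-,t_+]\subset\mathbb T$. Put $\psi=\phi$ in cases I–IV, and $\psi\equiv-R$ in case V. Consider the event
$$\Omega_n=\{X_n>\psi-\varepsilon/2\text{ on }[t_-,t_+]\}.$$
By (11) and monotonicity, $\mathbb P(\Omega_n)\to1$. In case V this means letting $n\to\infty$ and then $R\to\infty$.

*The process $X_n$ on $[t_-,t_+]$.* Suppose that $\Omega_n$ occurs and $w''(X_n,\delta)>\varepsilon$. Then two points of $\Pi_n$ have times in some interval $(s_1,s_1+\delta]$ and heights above $\psi(s_1)+\varepsilon/2$. Both lie in one of the rectangles
$$(s,s+2\delta]\times(\psi(s)+\varepsilon/2,\infty),\qquad s\in(t_-+\delta\mathbb Z)\cap[t_-,t_+].$$
These lie at least $\varepsilon/4$ above the graph of $\psi$, so their limiting means are uniformly $O(\delta)$. This proves (19) for $X_n$.

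*The process $Y_n$ on $[y_-,y_+]\subset\mathbb T$.* Choose $[t_-,t_+]$ so that it contains $Y_n(y_-)$ and $Y_n(y_+)$ with probability close to $1$. Work on this event and on $\Omega_n$.

If $w''(Y_n,\delta)>\varepsilon$, there are $y_1<y_2<y_3\le y_1+\delta$ such that the times $t_i=Y_n(y_i)$ satisfy $t_1+\varepsilon<t_2<t_3-\varepsilon$. The points of $\Pi_n$ at times $t_1$ and $t_2$ have heights in $(y_1,y_3]$. In cases II–IV, moreover,
$$y_3\ge X_n(t_2+\varepsilon)>\phi(t_2)+\varepsilon/2.$$
So both points lie in one of the rectangles
$$\{t\in[t_-,t_+]:\phi(t)\le v-\varepsilon/4\}\times(v,v+2\delta],\qquad v\in(y_-+\delta\mathbb Z)\cap[y_-,y_+].$$
The same holds in cases I and V, where the constraint on $\phi(t)$ is automatic (take $\varepsilon<y_-$ in case I). These rectangles also have limiting means uniformly $O(\delta)$. This proves (19) for $Y_n$.

**The origin in cases I–II.** All four processes are nonnegative and nondecreasing, and $X(0+)=Y(0+)=0$ almost surely. So the suprema of $X_n$ and $Y_n$ over $[0,s]$ tend to $0$ in probability as $n\to\infty$ and then $s\to0$. Thus the finite-dimensional convergence and (19) extend to intervals starting at $0$. ∎
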